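\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Morawetz inequality for water waves with steep or overturning crests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local energy decay estimates for large two dimensional gravity water waves, globally in time and uniformly in the infinite depth limit. There is no size condition on the velocity. The slope of the free surface is restricted only below a level, which can be any positive fraction of the wave height. Above that level the crests may be arbitrarily steep and may overturn. For surfaces which are bounded in $W^{2,\infty}$, it is enough that the negative part of the elevation be small.
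\end{abstract}

\maketitle

\section{Introduction}

This article is about local energy decay for large gravity water waves. We work in two space dimensions, with an irrotational fluid over a flat bottom at depth $h$. If $e(t,x)$ is the energy carried by the vertical line through $x$, the problem is to bound
\[
\int_0^T\!\!\int_{|x-a|<R}e(t,x)\,dx\,dt
\]
by the size of the solution at the times $0$ and $T$, uniformly in $T$, in $a$, and as $h\to\infty$.

Alazard, Ifrim and Tataru \cite{AIT} proved such a bound for solutions which remain small in a scale invariant norm. That norm controls both the slope of the surface and the velocity. Large waves typically leave this regime at their crests, which steepen and overturn, while their troughs remain comparatively flat. We show that such crests do not obstruct the estimate, provided the lower part of the surface has a moderate slope.

The proof has three ingredients: $i)$ the vertical momentum of the fluid in the crests, whose flux has a good sign because the pressure is positive; $ii)$ contour integrals along the free surface, which separate long waves from short ones in a domain of arbitrary shape; $iii)$ a multiplier whose width grows with the wavelength, which gives the uniformity in the depth.

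\subsection{Morawetz estimates}
Estimates of this type go back to Morawetz \cite{M}. For the Schr\"odinger equation they are the local smoothing estimates of \cite{CS,V}. For the full water wave system the closest earlier result is Theorem 1.1 of \cite{AIT}, which was extended to small surface tension in \cite{AIT2}. The appendix of \cite{AIT} also states an estimate for slopes at most $1/3$. That estimate is not uniform in the depth, and its right hand side contains a term which is linear in the solution. Related multiplier arguments exclude solitary waves in deep water \cite{Hur,IT}. In higher dimensions, global dispersive bounds for small nonlocalized data are proved in \cite{IPT}.

We use several known ideas. From \cite{AIT} we take the momentum density $\eta\psi_x$ (see also \cite{BO}) and the device of absorbing errors into a supremum over translates. The sign of the pressure is classical \cite{Wu,L}, and it appears with a different multiplier in the appendix of \cite{AIT}. We also use a localized form of the virial identity of Alazard and Zuily \cite{AZ}. Finally, we use a Rellich identity as in \cite{A}, optimized in the spirit of the Horgan--Payne bound for harmonic conjugates \cite{HP,CD}.

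\subsection{The water wave equations}
The fluid domain $\Omega(t)$ lies between the bottom $\{y=-h\}$ and the free surface $\Gamma(t)$. The surface is transported by the velocity $\nabla\phi$, and
\begin{equation}\label{ww}
\left\{
\begin{aligned}
&\Delta\phi=0,\qquad \phi_t+\tfrac12|\nabla\phi|^2+P+gy=0&&\text{in }\Omega(t),\\
&P=0\ \text{ on }\Gamma(t),\qquad \phi_y=0\ \text{ on }y=-h.
\end{aligned}\right.
\end{equation}
When $\Gamma(t)$ is a graph $y=\eta(t,x)$, we write $\psi=\phi|_{y=\eta}$ and identify the solution with $(\eta,\psi)$.

Fix $s>5/2$. We call a solution on $[0,T]$ \emph{regular} if:
\begin{itemize}
\item $\Gamma(t)$ is a simple $C^2$ curve which, outside a compact set independent of $t$, is the graph of a function in $C^0([0,T];H^s)$;
\item $\phi$ and $\nabla\phi$ are $C^1$ in $(t,x,y)$ up to the boundary;
\item $\phi$ and $\phi_t$ are bounded in $H^{s+1/2}(\Omega(t))$, respectively $H^{s-1/2}(\Omega(t))$.
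\end{itemize}
These norms only serve to justify integrations by parts. By elliptic regularity, the solutions $(\eta,\psi)\in C^0([0,T];H^s\times H^s)$ considered in \cite{AIT} are regular.

\subsection{Function spaces}
For a set $A\subset\R^2$ let $A_x=\{y:(x,y)\in A\}$. The energy density is
\[
e(t,x)=\frac12\int_{\Omega(t)_x}|\nabla\phi|^2\,dy+g\int_{\Omega(t)_x\triangle(-h,0)}|y|\,dy .
\]
For a graph the last term is $g\eta^2/2$. The energy $\cH=\int e\,dx$ is conserved. The local energy at scale $R$ is
\[
LE_R=\sup_{a\in\R}\int_0^T\!\!\int_{|x-a|<R}e(t,x)\,dx\,dt .
\]
With $\langle\xi\rangle_h=|\xi|+h^{-1}$, the momentum norm of \cite{AIT} is equivalent to
\[
\|(\eta,\psi)\|_{E^{1/4}}^2=g^{\frac12}\int\langle\xi\rangle_h^{\frac12}|\hat\eta|^2\,d\xi
+g^{-\frac12}\int\langle\xi\rangle_h^{-\frac12}|\xi\hat\psi|^2\,d\xi .
\]

\subsection{Main results}
Below, $H$ is a bound for the amplitude, and
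\[
R_0=H+\frac{\cH}{gH^2}.
\]
The first result places no restriction on the slope above the level $\ell H$.

\begin{theorem}[Steep crests]\label{T1}
Let $h_0>0$, $\ell\in(0,1]$ and $\vt\in(0,\pi/2)$ be such that
\[
\sin\vt<\frac{2\ell(2-\ell)}{1+2\ell(2-\ell)} .
\]
There is a constant $C$ with the following property. Let $g,H,T>0$ and $h\ge h_0H$. Let $(\eta,\psi)\in C^0([0,T];H^s\times H^s)$ be a solution such that
\begin{equation}\label{hyp}
-\min\{H,h/3\}\le\eta\le H,\qquad |\eta_x|\le\tan\vt\quad\text{wherever }\eta<\ell H .
\end{equation}
Then for all $R\ge R_0$,
\begin{equation}\label{main}
LE_R\le CR\Big(\|(\eta,\psi)(0)\|_{E^{1/4}}^2+\|(\eta,\psi)(T)\|_{E^{1/4}}^2\Big).
\end{equation}
\end{theorem}

If the crests obey some Lipschitz bound, however large, then the level can be lowered at will without decreasing the angle.

\begin{theorem}[Lipschitz crests]\label{T2}
For all $L,h_0>0$ there is $\vt>0$ such that, for every $\ell\in(0,1]$, the conclusion of Theorem~\ref{T1} holds for all solutions which satisfy \eqref{hyp} and $|\eta_x|\le L$. The constant $C$ depends only on $L,h_0,\ell$.
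\end{theorem}

\begin{corollary}[One-sided smallness]\label{Cor}
For every $A\ge1$ there are $\epsilon,C>0$ with the following property. If $h\ge1$ and a solution $(\eta,\psi)\in C^0([0,T];H^s\times H^s)$ satisfies $\|\eta(t)\|_{W^{2,\infty}}\le A$ and $\eta\ge-\epsilon$ on $[0,T]$, then
\[
LE_1\le C\Big(1+\frac{\cH}{g}\Big)\Big(\|(\eta,\psi)(0)\|_{E^{1/4}}^2+\|(\eta,\psi)(T)\|_{E^{1/4}}^2\Big).
\]
\end{corollary}

\begin{proof}
Since $\eta+\epsilon\ge0$, Taylor's formula gives $\eta_x^2\le2A(\eta+\epsilon)$. Apply Theorem~\ref{T2} with $H=L=A$, $h_0=1/A$ and $\ell=\epsilon/A$, where $\epsilon\le1/3$ and $4A\epsilon\le\tan^2\vt$. Then use $LE_1\le LE_{R_0}$.
\end{proof}

We next allow the crests to overturn. We assume that for all $t\in[0,T]$,
\begin{gather}
-\min\{H,h/3\}\le y\le H\quad\text{on }\Gamma(t),\label{A1}\\
\Omega_*(t):=\Omega(t)\cap\{y<\ell H\}=\{-h<y<\eta_*(t,x)\},\qquad|\partial_x\eta_*|\le\tan\vt .\label{A2}
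\end{gather}
Set $\psi_*=\phi|_{y=\eta_*}$ and $\Omega_+(t)=\Omega(t)\cap\{y>\ell H\}$. On the crests $\Omega_+$ we only require a Poincar\'e inequality, with an arbitrary constant $\Lambda$. Namely, for all $t$, all $a\in\R$ and all $f\in C^1(\overline{\Omega(t)})$,
\begin{equation}\label{A3}
\iint_{\Omega_+\cap\{|x-a|<H\}}|f-f(x,\eta_*)|^2\le\Lambda^2H^2\iint_{\Omega\cap\{|x-a|<\Lambda H\}}|\nabla f|^2 .
\end{equation}
For a graph of any slope this holds with $\Lambda=1$, by integration in $y$.

\begin{theorem}[Overturning crests]\label{T3}
Let $h_0>0$, $\Lambda\ge1$, $\ell\in(0,1]$ and $\vt\in(0,\pi/2)$, with $\sin\vt<2\ell/(1+2\ell)$. There is a constant $C$ such that, for all $g,H,T>0$, all $h\ge h_0H$, all regular solutions satisfying \eqref{A1}--\eqref{A3}, and all $R\ge R_0$,
\[
LE_R\le CR\Big(\|(\eta_*,\psi_*)(0)\|_{E^{1/4}}^2+\|(\eta_*,\psi_*)(T)\|_{E^{1/4}}^2+\frac{\cH}{\sqrt{gH}}\Big).
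\]
\end{theorem}

\begin{remark}
The point of these results is that $\ell$ may be less than $1$. For instance, Theorem~\ref{T1} applies if the inclination is at most $30^\circ$ up to the height $0.3H$, whatever it is higher up. An inclination of at most $30^\circ$ up to the height $0.51H$ allows overturning above that height.
\end{remark}

\begin{remark}
The hypothesis of \cite[Theorem 1.1]{AIT} includes $h\ge1$ and makes $|\eta_x|$ and $|\eta|/h$ small. Then \eqref{hyp} holds with $H=\max\{1,\|\eta\|_{L^\infty}\}$, and $R_0\lesssim1+\cH/g$. So Theorem~\ref{T1} contains that theorem on every set where $\cH/g$ is bounded. For windows of unit size our constant grows linearly with $\cH/g$, whereas the constant in \cite{AIT} does not depend on the energy.
\end{remark}

\begin{remark}
For a global solution which satisfies our hypotheses and has bounded momentum norm, the local energy is integrable in time. In particular these classes contain no nontrivial time periodic solution. One would like to drop the condition on the lower part of the surface as well. We neither prove nor disprove that statement, and we do not claim that our angles are sharp.
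\end{remark}

\subsection{Plan of the paper}
Write $\nabla\phi=(u,v)$. If $\tau$ times the virial identity is added to the momentum identity, the resulting flux contains $(1-2\tau)$ times the potential energy and $(\frac32\tau-1)v^2$. These two coefficients cannot both be positive. Where the slope is moderate, a Rellich identity compensates for the negative one. In the crests we add instead a multiple of the vertical momentum. Its flux is $v^2+P$, and its cost is a fraction of the potential energy.

Section~\ref{s2} contains these conservation laws. In Section~\ref{s3} we separate low and high frequencies, and Section~\ref{s4} treats the low frequencies. In Section~\ref{s5} we prove the theorems, up to a bound for the potential energy of the crests. That bound is proved in Section~\ref{s6}.

\section{Momentum and local conservation laws}\label{s2}

By scaling we assume from now on that $g=H=1$, so that $h\ge h_0$ and $R_0=1+\cH$. We prove the three theorems together. Thus we consider a regular solution satisfying \eqref{A1}--\eqref{A3} with $\vt\le\pi/4$. For graphs, $\eta_*=\min\{\eta,\ell\}$. Implicit constants depend only on $\ell,\vt,h_0,\Lambda,L$. We set
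\[
d=\min\{1,h/3\}\approx1,\qquad S=\R\times(-h,0),\qquad S'=\R\times(-h,-d)\subset\Omega .
\]

Let $z=x+iy$, and let $q$ be the stream function which vanishes on the bottom. Then
\[
F=\phi+iq,\qquad w=F'=u-iv
\]
are holomorphic in $\Omega$ and real on the bottom. We orient $\Gamma$ from left to right. For $W$ holomorphic and $f$ Lipschitz, with enough decay, Stokes' formula reads
\begin{equation}\label{stokes}
\int_\Gamma fW\,dz=\int_{y=-h}fW\,dx+\iint_\Omega(f_y-if_x)W .
\end{equation}

Since $\Gamma$ need not be a graph, we define functions $\eta,\psi,\sigma$ of $(t,x)$ and a distribution $N$ by testing against real functions $a(x)$:
\begin{gather*}
\int a\eta\,dx=\int_\Gamma ay\,dx,\qquad\int a(\psi+i\sigma)\,dx=\int_\Gamma aF\,dx,\\
\langle N,a\rangle=\frac12\Re\int_\Gamma aw^2\,dz .
\end{gather*}
For graphs, $\eta$ and $\psi$ have their usual meaning. In general
\begin{equation}\label{munu}
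\eta=\eta_*+\mu,\qquad\psi=\psi_*+\nu,\qquad\mu=|(\Omega_+)_x|\le1,\qquad\nu=\int_{(\Omega_+)_x}v\,dy .
\end{equation}
We have $\eta_*^2+\mu+\nu^2\lesssim e$. By \eqref{stokes},
\begin{equation}\label{N}
\langle N,a\rangle=\frac12\int a\,u^2(x,-h)\,dx-\iint_\Omega a'uv .
\end{equation}

\begin{lemma}\label{l:cons}
We have
\begin{equation}\label{slice}
\eta_t+\sigma_x=0,\qquad\psi_t+\eta+N=0 .
\end{equation}
If $m(x)$ is bounded together with its first two derivatives, then
\begin{align}
\frac d{dt}\int_\Gamma my\,d\phi&=\frac12\int_\Gamma m'y^2\,dx+\frac12\Re\int_\Gamma(im+m'y)w^2\,dz,\label{hor}\\
\frac d{dt}\iint_{\Omega_+}m'(y-\ell)v&=\iint_{\Omega_+}m'\big(v^2+P-(y-\ell)\big)+m''(y-\ell)uv .\label{ver}
\end{align}
\end{lemma}

\begin{proof}
For a $C^1$ one-form $\alpha$ which vanishes for large $|x|$, Cartan's formula gives
$\frac d{dt}\int_\Gamma\alpha=\int_\Gamma(\partial_t\alpha+\iota_{\nabla\phi}d\alpha)$.
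Since $dq=u\,dy-v\,dx$, we get in particular
\begin{equation}\label{transport}
\frac d{dt}\int_\Gamma f\,dx=\int_\Gamma f_t\,dx-f_y\,dq .
\end{equation}
On $\Gamma$ we have $\phi_t=-\frac12|w|^2-y$, and hence
\begin{equation}\label{bern}
\phi_t\,dx-v\,dq=-y\,dx-\tfrac12\Re(w^2dz).
\end{equation}
Taking $f=ay$ and $f=a\phi$ in \eqref{transport} gives \eqref{slice}.

For $\alpha=\Xi\,d\phi$ with $\Xi=my$, the derivative is
\[
\int_\Gamma(\nabla\phi\cdot\nabla\Xi)\,d\phi-\tfrac12|w|^2d\Xi+y\,d\Xi
=\frac12\Re\int_\Gamma(\Xi_x+i\Xi_y)w^2\,dz+\frac12\int_\Gamma m'y^2\,dx .
\]
This is \eqref{hor} for compactly supported $m$. The general case follows by truncation, since $y,w\in L^2(\Gamma)$.

Finally let $f=m'(y-\ell)_+$. Euler's equation gives $\frac d{dt}\iint_\Omega fv=\iint_\Omega v\nabla\phi\cdot\nabla f-f(P_y+1)$. We integrate $fP_y$ by parts. There are no boundary terms, because $P=0$ on $\Gamma$ and $f=0$ on the bottom. This gives \eqref{ver}.
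\end{proof}

\begin{lemma}\label{l:P}
The pressure is superharmonic and nonnegative.
\end{lemma}

\begin{proof}
We have $\Delta P=-|\nabla^2\phi|^2$, $P=0$ on $\Gamma$, and $P+y\to0$ as $|x|\to\infty$. A negative minimum could therefore only occur on the bottom. This is impossible, since $P_y=-1$ there.
\end{proof}

\section{Holomorphic functions and the frequency decomposition}\label{s3}

\subsection{Parameters and weights}
We use a large parameter $K$ and a small parameter $\delta\le1/K$, chosen in this order. Dependence of constants on $K$ is always indicated. Set
\[
r=\delta^{-4}R_0,\qquad r_j=2^jr,\qquad\delta_j=2^{-j/4}\delta,\qquad\text{so that}\quad\cH\le\delta_j^4r_j .
\]
Let $J\ge0$ be the least integer with $r_J\ge Kh$.

Let $\vr$ be the convolution of $\langle x\rangle^{-4}$ with the square of a nonzero real even Schwartz function whose spectrum lies in $[-\frac12,\frac12]$. We normalize it so that $\int\vr=1$. Then $\vr\approx\langle x\rangle^{-4}$, and $\vr$ is entire with spectrum in $[-1,1]$. Moreover $|\vr(x+iy)|+|\vr'(x+iy)|\lesssim\vr(x)$ for $|y|\le1$. Define
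\begin{gather*}
m_j(z)=\int_0^{z/(Kr_j)}\vr,\qquad\vr_j=m_j',\\
\omega_j=\frac1{Kr_j}\Big\langle\frac x{Kr_j}\Big\rangle^{-3},\qquad\kappa_j=\frac1{r_j}\Big\langle\frac x{r_j}\Big\rangle^{-8}.
\end{gather*}
Then
\[
\vr_j\lesssim\omega_j,\qquad|\vr_j'|\lesssim\frac{\vr_j}{Kr_j},\qquad|m_{j+1}-m_j|\lesssim Kr_j\omega_j .
\]
If $\omega$ is either $\vr_j$ or $\omega_j$, then $\omega(x')\lesssim\omega(x)\langle(x-x')/r_j\rangle^4$. Hence convolution with a kernel of size $O(\kappa_j)$ is bounded on $L^2(\omega\,dx)$, and
\begin{equation}\label{conv}
\kappa_j*\omega\lesssim\omega,\qquad\kappa_j*(\omega|f|)\lesssim r_j^{-1/2}\|f\|_{L^2}\,\omega .
\end{equation}
Error terms will be measured by
\[
\cE_j=\delta_j\int\omega_je\,dx .
\]
By reflection across the bottom and the mean value property, $u^2(x,-h)\lesssim\int_{|x'-x|<1}e(x')\,dx'$. So \eqref{N} gives
\begin{equation}\label{Nbd}
|a|+|a'|\le\delta_j\omega_j\quad\Longrightarrow\quad|\langle N,a\rangle|\lesssim\cE_j .
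\end{equation}

\subsection{The wave zone}
Let $\eta_-=\min\{\eta_*,0\}$, and define the wave zone
\[
Z=\Omega\cap\{y>2\eta_-(x)\}.
\]
It contains $\Omega\setminus S$, hence the crests, and it lies in $\{|y|\le2\}$. We have $|\eta|\le|Z_x|\le|\eta_*|+\mu$, so that
\begin{equation}\label{sparse}
\int|Z_x|^2\,dx\lesssim\cH,\qquad\kappa_j*|Z_x|\lesssim\delta_j^2 .
\end{equation}
Thus $Z$ is thin on average at the scales $r_j$, whatever its shape. On $\overline\Omega$ define
\[
\zeta=y\quad\text{if }y\ge0,\qquad\zeta=-(y-2\eta_-)_+\quad\text{if }y<0 .
\]
This function is continuous, equals $y$ on $\Gamma$, and vanishes in $\Omega\setminus Z$ and on the bottom. It satisfies $|\zeta|\le1$ and $|\nabla\zeta|\le3$. Applying \eqref{stokes} with $f=p(x,\zeta)$, we obtain the following.

\begin{lemma}\label{l:zone}
Let $p$ be a $C^1$ function on $\{|y|\le1\}$ with $p(x,0)=0$ and $|\nabla p|\le b(x)$. If $W$ is holomorphic in $\Omega$ and the integrals converge, then
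\[
\Big|\int_\Gamma pW\,dz\Big|\lesssim\iint_Zb\,|W| .
\]
\end{lemma}

\subsection{Low frequencies}
Fourier multipliers act in the variable $x$. Let $W$ be holomorphic in $S'$ and square integrable on horizontal lines. Let $a\in C_0^\infty(\R)$, and let $k$ be the kernel of $a(r_jD)$, which is an entire function. Then $a(r_jD)W$ extends to the entire function $\int k(z-z')W(z')\,dz'$. Here the integral is over any horizontal line in $S'$. If $W$ is holomorphic in $\Omega$, it may also be taken over $\Gamma$. Since $|k(x+iy)|\lesssim\kappa_j(x)$ for $|y|\le4r_j$, we have
\begin{equation}\label{repr}
|a(r_jD)W(x+iy)|^2\lesssim\big(\kappa_j*|W(\cdot+iy')|^2\big)(x),\qquad|y-y'|\le4r_j .
\end{equation}
When $W$ is itself entire with compact spectrum, $y'$ may be arbitrary.

Fix an even function $\chi\in C_0^\infty((-\frac32,\frac32))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $\Pi_j=\chi(r_jD)$. We write $f_j=\Pi_jf$, and we decompose $f=\sum_{j=0}^{J+1}f_{(j)}$ with
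\[
f_{(0)}=f-f_0,\qquad f_{(j)}=f_{j-1}-f_j\quad(1\le j\le J),\qquad f_{(J+1)}=f_J .
\]
Thus $F_j$ and $w_j=F_j'$ are entire, while $F_{(0)}$ and $w_{(0)}$ are holomorphic in $\Omega$. All of them are real on the bottom. The next lemma says that the low frequencies see an almost flat surface.

\begin{lemma}\label{l:low}
For $a\in C_0^\infty(\R)$ and $|y|\le2$,
\begin{equation}\label{wj}
|a(r_jD)w(x+iy)|^2\lesssim(\kappa_j*e)(x),\qquad|\eta_j|\lesssim\delta_j^2 .
\end{equation}
The function $\epsilon_j(x)=\psi_j(x)+i\sigma_j(x)-F_j(x)$ satisfies
\begin{equation}\label{eps}
|\epsilon_j|+r_j|\partial_x\epsilon_j|\lesssim\delta_j(\kappa_j*e)^{1/2}.
\end{equation}
Finally,
\begin{equation}\label{w0Z}
\iint_Z\vr_0(x)\sup_{|y'|\le2}|w_0(x+iy')|^2\,dx\,dy\lesssim\delta^2\int\vr_0e\,dx .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{wj}, average \eqref{repr} over $y'\in(-2d,-d)$ and use \eqref{sparse}.

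Let $k$ be the kernel of $\Pi_j$. For fixed $x$ set $p(x',y')=i\int_0^{y'}k(x-x'-it)\,dt$. Then $dp=k(x-z')\,dz'-k(x-x')\,dx'$, so
\[
\epsilon_j(x)=-\int_\Gamma F\,dp=\int_\Gamma p\,w\,dz' .
\]
Lemma~\ref{l:zone} and the Cauchy--Schwarz inequality bound this by $C(\kappa_j*|Z_x|)^{1/2}(\kappa_j*e)^{1/2}$. The same argument applies to $r_j\partial_x\epsilon_j$. This proves \eqref{eps}.

By \eqref{wj}, the left side of \eqref{w0Z} is at most $C\int e\;\kappa_0*(\vr_0|Z_x|)\,dx$. We conclude by \eqref{conv} and \eqref{sparse}.
\end{proof}

\subsection{Functions without low frequencies}

\begin{lemma}\label{l:high}
Let $y_1\in\{0,-d\}$ and $\Sigma=\R\times(-h,y_1)$. Let $G\in H^1(\Sigma)$ be holomorphic and real on the bottom, with spectrum in $\{r_j|\xi|\ge\frac14\}$. If $K$ is large, then
\[
\iint_\Sigma\vr_j\big(|G|^2+(y_1-y)^2|G'|^2\big)\lesssim r_j^2\iint_\Sigma\vr_j|G'|^2 .
\]
\end{lemma}

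\begin{proof}
The kernel of $(1-\chi(8r_jD))/(iD)$ is $O(r_j\kappa_j)$. Hence $\int\vr_j|G|^2dx\lesssim r_j^2\int\vr_j|G'|^2dx$ on each horizontal line.

Let $\varphi=\Re G$ and $p=y_1-y$. Write $\|\cdot\|$ for the norm of $L^2(\Sigma,\vr_j)$, and let $X=\|p\nabla\varphi\|$. Since $\varphi_y=0$ on the bottom and $p=0$ on the top,
\[
X^2=-\iint_\Sigma\varphi\,\nabla(\vr_jp^2)\cdot\nabla\varphi
\le2\|\varphi\|X+\frac C{Kr_j}\|p\varphi\|X\le2\|\varphi\|X+\frac CKX^2 .
\]
So $X\lesssim\|\varphi\|\lesssim r_j\|G'\|$.
\end{proof}

The same bounds hold for $F_{(0)}$ in the whole fluid domain:
\begin{equation}\label{poinc}
\iint_\Omega\vr_0\big(|\Re F_{(0)}|^2+\langle y\rangle^2|w_{(0)}|^2\big)\lesssim r^2\iint_\Omega\vr_0|w_{(0)}|^2 .
\end{equation}
Indeed, on $S'$ this follows from Lemma~\ref{l:high}. Integrating vertically from the layer $-2d<y<-d$, we control $\Re F_{(0)}$ on $\Omega_*\setminus S'$ and on the graph of $\eta_*$. On $\Omega_+$ we then use \eqref{A3}, summed over $a\in\mathbb Z$ with weights $\vr_0(a)$, together with $\mu\le1$.

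\section{Local energy decay at low frequencies}\label{s4}

For holomorphic functions $W,\tilde W$ in $S'$ set
\[
L_j(W,\tilde W)=\frac12\Re\int i\,m_j(z)W\tilde W\,dz .
\]
The integral is over any horizontal line in $S'$. If both functions are holomorphic in $\Omega$, it may be taken over $\Gamma$.

Suppose that both functions are entire with compact spectrum, and real on the bottom. We can then move the line to $y=0$ and apply \eqref{stokes} in $S$, first with $f=im_j(x)$ and then with $f=\vr_jy$. This gives
\begin{equation}\label{Lflat}
2L_j(W,\tilde W)=\iint_S\vr_j\Re(W\tilde W)=h\int_{y=-h}\vr_jW\tilde W\,dx-\iint_S\vr_j'\,y\Im(W\tilde W).
\end{equation}

For pairs $U=(\eta,w)$ and $\tilde U=(\tilde\eta,\tilde w)$, the momentum flux of the linearized equations is the bilinear form
\[
\cS_j(U,\tilde U)=\frac12\int\vr_j\eta\tilde\eta\,dx+L_j(w,\tilde w).
\]
We write $\cS_j(U)=\cS_j(U,U)$, $U_j=(\eta_j,w_j)$ and $U_{(j)}=(\eta_{(j)},w_{(j)})$. The local energies of the pieces are
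\[
D_0=V+\iint_\Omega\vr_0|w_{(0)}|^2,\qquad D_j=\int\vr_j\eta_{(j)}^2\,dx+\iint_S\vr_j|w_{(j)}|^2\quad(1\le j\le J+1),
\]
where
\begin{equation}\label{V}
V=\frac12\int_\Gamma\vr_0(y-\eta_0)^2\,dx=\frac12\int\vr_0(\eta_*-\eta_0)^2\,dx+\iint_{\Omega_+}\vr_0(y-\eta_0).
\end{equation}
By \eqref{wj} we have $|\eta_0|\le\ell/20$ for small $\delta$. Then \eqref{munu} shows that $\int\vr_0\eta_{(0)}^2\,dx\lesssim V$.

The following functional replaces, for each wavelength $r_j$, the weight $m_0$ by the wider weight $m_j$. It also adds a virial term at each scale:
\[
\cI_{\rm low}=\sum_{j=0}^J\int(m_{j+1}-m_j)\,\eta_j\,\partial_x\psi_j\,dx+\frac14\sum_{j=1}^J\int\vr_j\,\eta_{(j)}\psi_{(j)}\,dx .
\]

\begin{proposition}\label{p:low}
If $K$ is large and $\delta$ is small, then
\[
\frac d{dt}\cI_{\rm low}\ge-\cS_0(U_0)-2\cS_0(U_{(0)},U_0)+\frac18\sum_{j=1}^{J+1}D_j-\frac CKD_0-C_K\sum_{j=0}^J\cE_j .
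\]
\end{proposition}

We first show that the interactions between the pieces are almost nonnegative.

\begin{lemma}\label{l:cross}
For $0\le j\le J$ we have $\cS_j(U_{(j)},U_j)\ge-\frac CK\sum_{|k-j|\le3}D_k$.
\end{lemma}

\begin{proof}
Let $Q=\chi(r_jD/2)-\chi(4r_jD)$. Its symbol equals $1$ for $\frac12\le r_j|\xi|\le2$, and it is supported in $\frac14\le r_j|\xi|\le3$. Consider the spectra of the functions involved:
\begin{itemize}
\item $U_{(j)}$ has spectrum in $r_j|\xi|\ge1$, and $U_j-\Pi_jQU$ in $r_j|\xi|\le\frac12$;
\item $\Pi_jQU$ has spectrum in $r_j|\xi|\le\frac32$, and $U_{(j)}-(1-\Pi_j)QU$ in $r_j|\xi|\ge2$;
\item on each horizontal line, $m_j$ and $\vr_j$ have spectrum in $r_j|\xi|\le1/K$.
\end{itemize}
Therefore
\[
\cS_j(U_{(j)},U_j)=\cS_j\big((1-\Pi_j)QU,\Pi_jQU\big).
\]

Let $\gamma_j=\sqrt{\vr_j}$. We have $|\gamma_j(x)-\gamma_j(x')|\lesssim K^{-1}\langle(x-x')/r_j\rangle^3\gamma_j(x')$, and so $\|[\gamma_j,\Pi_j]f\|_{L^2}\lesssim K^{-1}\|\gamma_jf\|_{L^2}$. Since $\Pi_j(1-\Pi_j)\ge0$, it follows that for real $f$,
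\begin{equation}\label{garding}
\int\vr_j\,(1-\Pi_j)f\cdot\Pi_jf\,dx\ge-\frac CK\int\vr_jf^2\,dx .
\end{equation}
We apply this with $f=Q\eta$, and with $f=Qw(\cdot-ih)$ in the bottom term of \eqref{Lflat}.

By Lemma~\ref{l:high}, the last term in \eqref{Lflat} is $O(K^{-1})\iint_S\vr_j|Qw|^2$. The identity \eqref{Lflat} with $W=\tilde W=Qw$ also shows that $h\int_{y=-h}\vr_j|Qw|^2dx\lesssim\iint_S\vr_j|Qw|^2$. Hence
\[
\cS_j(U_{(j)},U_j)\ge-\frac CK\Big(\int\vr_j(Q\eta)^2dx+\iint_S\vr_j|Qw|^2\Big).
\]
By \eqref{repr} with $y'=y-d$, we may replace $S$ by $S'$ here. Finally, $QU=\sum_{|k-j|\le3}QU_{(k)}$, and $\vr_k\approx\vr_j$ for these $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:low}]
Let $n=m_{j+1}-m_j$. By \eqref{slice},
\[
\frac d{dt}\int n\eta_j\partial_x\psi_j\,dx=\frac12\int n'\eta_j^2\,dx-\int n\,\partial_x\sigma_j\,\partial_x\psi_j\,dx+\langle N,\Pi_j\partial_x(n\eta_j)\rangle .
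\]
The last term is $O_K(\cE_j)$ by \eqref{wj} and \eqref{Nbd}. By \eqref{wj} and \eqref{eps},
\[
-\partial_x\sigma_j\,\partial_x\psi_j=\tfrac12\Re\big(iw_j(x)^2\big)+O(\delta_jr_j^{-1}\kappa_j*e).
\]
Since $|n|\lesssim Kr_j\omega_j$, the derivative equals $\cS_{j+1}(U_j)-\cS_j(U_j)+O_K(\cE_j)$. We sum over $j$ and use $U_{j-1}=U_{(j)}+U_j$. Up to the errors, the result is
\begin{equation}\label{tele}
-\cS_0(U_0)+\sum_{j=1}^J\big[\cS_j(U_{(j)})+2\cS_j(U_{(j)},U_j)\big]+\cS_{J+1}(U_J).
\end{equation}

Now let $1\le j\le J$. By \eqref{Lflat} and Lemma~\ref{l:high},
\[
\cS_j(U_{(j)})\ge\frac12\int\vr_j\eta_{(j)}^2\,dx-\frac CKD_j .
\]
Write $\phi_{(j)}=\Re F_{(j)}$. By \eqref{wj}, on $y=0$ we have $|w_{(j)}|+r_j^{-1}|\phi_{(j)}|\lesssim(\kappa_j*e)^{1/2}$. Then \eqref{slice}, \eqref{eps} and \eqref{Nbd} give
\begin{align*}
\frac d{dt}\int\vr_j\eta_{(j)}\psi_{(j)}\,dx
&=\int_{y=0}\vr_j\phi_{(j)}\partial_y\phi_{(j)}\,dx-\int\vr_j\eta_{(j)}^2\,dx+O(\cE_j)\\
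&=\iint_S\vr_j|w_{(j)}|^2-\int\vr_j\eta_{(j)}^2\,dx+O(K^{-1}D_j+\cE_j).
\end{align*}
In the last step we used Green's formula, and we bounded $\iint_S\vr_j'\phi_{(j)}\partial_x\phi_{(j)}$ by Lemma~\ref{l:high}. Thus $\cS_j(U_{(j)})$ and the $j$-th virial term together contribute at least $(\frac14-\frac CK)D_j-C\cE_j$.

For the last piece write $w_J=u_J-iv_J$, so that $v_J=-\int_{-h}^y\partial_xu_J$. Then
\[
\iint_S\vr_{J+1}v_J^2\lesssim(h/r_J)^2\iint_S\vr_{J+1}u_J^2 .
\]
Since $h/r_J\le1/K$, the first equality in \eqref{Lflat} gives $\cS_{J+1}(U_J)\ge\frac14D_{J+1}$.

It remains to add and subtract $2\cS_0(U_{(0)},U_0)$ in \eqref{tele}, and to apply Lemma~\ref{l:cross} for $0\le j\le J$.
\end{proof}

Although the weights $\vr_j$ become wider as $j$ grows, the $D_j$ control the kinetic energy in the narrowest window.

\begin{lemma}\label{l:kin}
We have $\iint_\Omega\vr_0|w|^2\lesssim_K\sum_{j=0}^{J+1}D_j+\cE_0$.
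\end{lemma}

\begin{proof}
We have $w=w_{(0)}+w_0$ and $\Omega\setminus S\subset Z$. By \eqref{w0Z}, it suffices to bound $\iint_S\vr_0|w_0|^2$, where $w_0=\sum_{j\ge1}w_{(j)}$.

Note that $\kappa_j*\vr_0\lesssim K\vr_j$. Hence \eqref{repr} with $y'=y$ gives $\iint_S\vr_0|w_{(J+1)}|^2\lesssim KD_{J+1}$.

For $1\le j\le J$ we have $r_j<2Kh$. Given $y\in(-h,0)$, we average \eqref{repr} over $y'$ in a subinterval of $(-h,0)$ which contains $y$ and has length $\min\{r_j,h\}$. Together with Lemma~\ref{l:high} this gives
\[
\int\vr_0|w_{(j)}(x+iy)|^2\,dx\lesssim_KD_j\,b_j(y)^2,\qquad b_j(y)=r_j^{-1/2}\langle y/r_j\rangle^{-1}.
\]
Since $\int b_jb_k\,dy\lesssim2^{-|j-k|/4}$, the triangle inequality in $L^2(\vr_0dx)$ and Schur's test conclude the proof.
\end{proof}

\section{Local energy decay for gravity waves}\label{s5}

We now introduce the horizontal momentum, the virial of the high frequencies, and the vertical momentum of the crests:
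\begin{gather*}
\cI_{\rm hor}=\int_\Gamma m_0y\,d\phi,\qquad
\cI_{\rm vir}=\int_\Gamma\vr_0(y-\eta_0)(\phi-\psi_0)\,dx,\\
\cI_{\rm ver}=\iint_{\Omega_+}\vr_0(y-\ell)v .
\end{gather*}
The cost of the last functional is controlled by the following proposition, which is proved in Section~\ref{s6}.

\begin{proposition}\label{p:crest}
Let $\lambda_*=(1-\ell)^2$ in the setting of Theorem~\ref{T1}, and $\lambda_*=1-\ell$ in the setting of Theorem~\ref{T3}. In the setting of Theorem~\ref{T2}, with $\vt\le\pi/4$, let $\lambda_*\in[0,1)$ be a suitable number depending only on $L$ and $h_0$. If $\lambda>\lambda_*$ and $\delta$ is small enough, then
\[
\iint_{\Omega_+}\vr_0(y-\ell-P)\le\lambda V .
\]
\end{proposition}

In Theorems~\ref{T1} and \ref{T3} the condition on the angle reads
\[
\sin\vt<\frac{2(1-\lambda_*)}{3-2\lambda_*}.
\]
In Theorem~\ref{T2} we choose $\vt$ so that it holds. Fix $\lambda\in(\lambda_*,1)$ for which the inequality remains true. Then we can choose $\tau$ with
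\[
\frac{2\sin\vt}{2+\sin\vt}<\tau<\frac{2(1-\lambda)}{4-3\lambda}.
\]
The right inequality says that $\lambda(1-\frac32\tau)<1-2\tau$. So, with $A=1-\tau/2$, there is $\gamma$ such that
\begin{equation}\label{par}
0<\tau<\tfrac12,\qquad\tau>A\sin\vt,\qquad\gamma>1-\tfrac32\tau,\qquad\gamma\lambda<1-2\tau .
\end{equation}

\subsection{The virial term}
In this subsection and the next we write $W=w_{(0)}$ and $\|W\|^2=\iint_\Omega\vr_0|W|^2$.

\begin{lemma}\label{l:vir}
We have
\[
\frac d{dt}\cI_{\rm vir}=-2V+\|W\|^2-\frac12\Re\int_\Gamma\vr_0y\,w^2\,dz+O(K^{-1}D_0+\cE_0).
\]
\end{lemma}

\begin{proof}
By \eqref{transport}, \eqref{bern} and \eqref{slice},
\begin{align*}
\frac d{dt}\cI_{\rm vir}={}&-2V-\int_\Gamma\vr_0(\phi-\psi_0)\,d(q-\sigma_0)-\frac12\Re\int_\Gamma\vr_0y\,w^2\,dz\\
&+\big\langle N,\vr_0\eta_0+\Pi_0(\vr_0\eta_{(0)})\big\rangle .
\end{align*}
Since $\|\eta\|_{L^2}^2\lesssim\cH$, the last term is $O(\cE_0)$ by \eqref{conv}, \eqref{wj} and \eqref{Nbd}.

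To compute the second term, we extend $F-(\psi_0+i\sigma_0)$ from $\Gamma$ to $\Omega$ by
\[
\alpha+i\beta=F_{(0)}+G,\qquad G=F_0(x+i\zeta)-F_0(x)-\epsilon_0(x)\theta(y).
\]
Here $\theta$ is a smooth cutoff which equals $1$ for $y\ge-d$ and $0$ for $y\le-2d$. The difference $F_0(x+i\zeta)-F_0(x)$ is supported in $Z$. So \eqref{w0Z} and \eqref{eps} give
\[
\iint_\Omega\vr_0\big(|G|^2+|\nabla G|^2\big)\lesssim\delta^2\int\vr_0e\,dx\lesssim\delta\,\cE_0 .
\]
As $\beta=0$ on the bottom, Stokes' formula yields
\[
-\int_\Gamma\vr_0\alpha\,d\beta=\iint_\Omega\vr_0(\alpha_x\beta_y-\alpha_y\beta_x)+\iint_\Omega\vr_0'\alpha\beta_y .
\]
The Jacobian of $F_{(0)}$ is $|W|^2$. Hence the first integral on the right is $\|W\|^2+O(\delta\|W\|^2+\cE_0)$. The second is $O(K^{-1}\|W\|^2+\cE_0)$ by \eqref{poinc}. Recall that $\delta\le1/K$.
\end{proof}

\subsection{The high frequency flux}

\begin{proposition}\label{p:high}
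There is $c>0$ such that, for $K$ large and $\delta$ small,
\[
\frac d{dt}\big(\cI_{\rm hor}+\tau\cI_{\rm vir}+\gamma\cI_{\rm ver}\big)\ge\cS_0(U_0)+2\cS_0(U_{(0)},U_0)+cD_0-C\cE_0 .
\]
\end{proposition}

\begin{proof}
Set
\[
\Phi(W_1,W_2)=\frac12\Re\int_\Gamma\big(im_0(x)+(1-\tau)\vr_0(x)y\big)W_1W_2\,dz .
\]
By \eqref{hor}, \eqref{ver} and Lemma~\ref{l:vir}, the derivative equals
\begin{multline*}
\frac12\int_\Gamma\vr_0y^2\,dx-2\tau V-\gamma\iint_{\Omega_+}\vr_0(y-\ell-P)\\
+\Phi(w,w)+\tau\|W\|^2+\gamma\iint_{\Omega_+}\vr_0v^2+O(K^{-1}D_0+\cE_0).
\end{multline*}
Here we used $|\vr_0'|\lesssim\delta\vr_0$ for the last term in \eqref{ver}.

\medskip
\emph{Step 1: the potential energy.} We have
\[
\frac12\int_\Gamma\vr_0y^2\,dx=V+\int\vr_0\eta_{(0)}\eta_0\,dx+\frac12\int\vr_0\eta_0^2\,dx .
\]
The last two terms are the potential part of $\cS_0(U_0)+2\cS_0(U_{(0)},U_0)$. By Proposition~\ref{p:crest}, the remaining potential terms add up to at least $(1-2\tau-\gamma\lambda)V$. This coefficient is positive by \eqref{par}.

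\medskip
\emph{Step 2: removal of the long waves.} The function
\[
p=im_0(x)+(1-\tau)\vr_0(x)y-im_0(z)
\]
vanishes on $y=0$, and $|\nabla p|\lesssim\vr_0$ for $|y|\le1$. By Lemma~\ref{l:zone},
\[
|\Phi(W_1,W_2)-L_0(W_1,W_2)|\lesssim\iint_Z\vr_0|W_1||W_2| .
\]
By \eqref{w0Z} we have $\iint_Z\vr_0|w_0|(|w|+|w_0|)\lesssim\cE_0$. Therefore
\[
\Phi(w,w)=\Phi(W,W)+2L_0(W,w_0)+L_0(w_0,w_0)+O(\cE_0).
\]
The two terms with $L_0$ are the kinetic part of $\cS_0(U_0)+2\cS_0(U_{(0)},U_0)$. The same bound lets us replace $v^2$ by $(\Im W)^2$ in $\Omega_+\subset Z$. It remains to prove that
\begin{equation}\label{coerc}
\Phi(W,W)+\tau\|W\|^2+\gamma\iint_{\Omega_+}\vr_0(\Im W)^2\ge\Big(c_1-\frac CK\Big)\|W\|^2
\end{equation}
for some $c_1>0$.

\medskip
\emph{Step 3: the Rellich identity.} Let
\[
\zeta_1=(1-\tau)y+2A\cos^2\vt\,(\eta_*-y)_+ .
\]
This function equals $(1-\tau)y$ on $\Gamma$ and in $\Omega_+$. Applying \eqref{stokes} with $f=im_0+\vr_0\zeta_1$, we get
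\begin{align*}
\Phi(W,W)={}&A\iint_{\Omega_*}\vr_0\big(\sin^2\vt\,\Re W^2+\cos^2\vt\,\partial_x\eta_*\Im W^2\big)+A\iint_{\Omega_+}\vr_0\Re W^2\\
&+\int_{y=-h}\vr_0\Big(A\cos^2\vt\,(h+\eta_*)-\frac{1-\tau}2h\Big)W^2\,dx+\frac12\iint_\Omega\vr_0'\zeta_1\Im W^2 .
\end{align*}
The last term is $O(K^{-1})\|W\|^2$, by \eqref{poinc} and $|\zeta_1|\lesssim\langle y\rangle$.

The bottom term is nonnegative. Indeed, $W$ is real there, $h+\eta_*\ge\frac23h$, and $\cos^2\vt>1-\tau^2/A^2$. So it suffices that $4(A^2-\tau^2)\ge3A(1-\tau)$. This is the inequality $2+\tau-9\tau^2\ge0$, which holds on $[0,\frac12]$.

In $\Omega_*$ we have $\sin^4\vt+\cos^4\vt\,(\partial_x\eta_*)^2\le\sin^2\vt$. So the contribution of $\Omega_*$ to the left side of \eqref{coerc} is at least $(\tau-A\sin\vt)\iint_{\Omega_*}\vr_0|W|^2$.

The contribution of $\Omega_+$ is exactly
\[
\iint_{\Omega_+}\vr_0\Big[\big(1+\tfrac\tau2\big)(\Re W)^2+\big(\gamma-1+\tfrac32\tau\big)(\Im W)^2\Big],
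\]
whatever the shape of the crests. All these coefficients are positive by \eqref{par}, and \eqref{coerc} follows.
\end{proof}

\subsection{Fixed time bounds}
In Theorems~\ref{T1} and \ref{T2} let $\cN(t)=\|(\eta,\psi)(t)\|_{E^{1/4}}^2$. In Theorem~\ref{T3} let $\cN(t)=\|(\eta_*,\psi_*)(t)\|_{E^{1/4}}^2+\cH$.

\begin{lemma}\label{l:fixed}
We have $|\cI_{\rm hor}|+|\cI_{\rm vir}|+|\cI_{\rm ver}|+|\cI_{\rm low}|\lesssim_K\cN$.
\end{lemma}

\begin{proof}
\emph{a) Graphs.} Here $\cI_{\rm hor}=\int m_0\eta\psi_x\,dx$. The function $m_0$ is an average of translates of $\frac12\operatorname{sgn}x$, which is a bounded multiplier on $L^2$ and on $\dot H^{1/4}$. So $|\cI_{\rm hor}|\lesssim\cN$.

With $n_r=\langle1/r\rangle_h^{1/2}$, Plancherel's theorem gives
\begin{equation}\label{planch}
\|(1-\Pi_0)\eta\|_{L^2}^2\lesssim n_r^{-1}\cN,\qquad\|(1-\Pi_0)\psi\|_{L^2}^2\lesssim r^2n_r\cN .
\end{equation}
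Since $\vr_0\lesssim1/r$, this bounds $\cI_{\rm vir}$.

Next we use $\sqrt{\cH}\le r$, Chebyshev's inequality and the embedding $\dot H^{1/4}\subset L^4$:
\[
|\cI_{\rm ver}|\lesssim r^{-1}\sqrt{|\Omega_+|\,\cH}\le|\{\eta>\ell\}|^{1/2}\lesssim\|\eta\|_{L^4}^2\lesssim\cN .
\]

In $\cI_{\rm low}$, the virial terms are bounded by $C\sum_j\|\eta_{(j)}\|_{L^2}\|\partial_x\psi_{(j)}\|_{L^2}\lesssim\cN$. The term $j=J$ of the first sum involves only frequencies $|\xi|\le1/h$, so it is bounded by $C\|\eta_J\|_{L^2}\|\partial_x\psi_J\|_{L^2}\lesssim\cN$. For $j<J$ we have $r_j<Kh$ and $\|m_{j+1}-m_j\|_{L^1}\lesssim Kr_j$. The sum of these terms is therefore at most
\[
C_K\sum_{j<J}r_j\iint_{|\xi|,|\xi'|\le2/r_j}|\hat\eta(\xi)||\xi'\hat\psi(\xi')|\,d\xi\,d\xi'
\lesssim_K\iint\frac{|\hat\eta(\xi)||\xi'\hat\psi(\xi')|}{\langle\xi\rangle_h+\langle\xi'\rangle_h}\,d\xi\,d\xi' .
\]
This is $O(\cN)$, because the kernel $(t'/t)^{1/4}(t+t')^{-1}$ is bounded on $L^2(0,\infty)$ by Schur's test.

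\medskip
\emph{b) Overturning crests.} We have
\[
\|\mu\|_{L^2}^2+\|\nu\|_{L^2}^2+|\Omega_+|+\iint_{\Omega_+}|w|\lesssim\cH .
\]
This bounds $\cI_{\rm ver}$. The functional $\cI_{\rm low}$ involves only frequencies $|\xi|\le1$, and there the $E^{1/4}$ norm of $(\mu,\nu)$ is $O(\sqrt{\cH})$. So a) applies to $\cI_{\rm low}$, in view of \eqref{munu}.

For the other two functionals, Stokes' formula gives
\begin{align*}
\cI_{\rm hor}&=\int m_0\eta_*\partial_x\psi_*\,dx+\iint_{\Omega_+}(m_0u-\vr_0yv),\\
\cI_{\rm vir}&=\int\vr_0(\eta_*-\eta_0+\mu)(\psi_*-\psi_0)\,dx+\iint_{\Omega_+}\vr_0\big(\phi-\psi_*+(y-\eta_0)v\big).
\end{align*}
The integrals over $\Omega_+$ are $O(\cH)$, where we use \eqref{A3} for $\phi-\psi_*$. The first integral in $\cI_{\rm hor}$ is bounded as in a). Finally,
\[
\eta_*-\eta_0+\mu=(1-\Pi_0)(\eta_*+\mu),\qquad\psi_*-\psi_0=(1-\Pi_0)\psi_*-\Pi_0\nu .
\]
These two functions obey the bounds \eqref{planch}, because $n_r\lesssim1\le r^2n_r$.
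\end{proof}

\subsection{Proof of the theorems}
We add Propositions~\ref{p:low} and \ref{p:high}. The terms with $\cS_0$ cancel. We now fix $K$ large, and we obtain from Lemma~\ref{l:kin}
\[
\frac d{dt}\big(\cI_{\rm hor}+\tau\cI_{\rm vir}+\gamma\cI_{\rm ver}+\cI_{\rm low}\big)\ge c_K\iint_\Omega\vr_0|w|^2-C_K\sum_j\cE_j .
\]
On the other hand, \eqref{hor} and \eqref{stokes} with $f=im_0+\vr_0\zeta$ give
\[
\frac d{dt}\cI_{\rm hor}\ge\frac12\int_\Gamma\vr_0y^2\,dx-C\iint_\Omega\vr_0|w|^2 .
\]
Note that $\int\vr_0e\,dx=\frac12\int_\Gamma\vr_0y^2\,dx+\frac12\iint_\Omega\vr_0|w|^2$. We add a small multiple of the second inequality to the first, integrate in time, and use Lemma~\ref{l:fixed}. This gives
\begin{equation}\label{final}
\int_0^T\!\!\int\vr_0e\,dx\,dt\le C_K\big(\cN(0)+\cN(T)\big)+C_K\sum_j\delta_j\int_0^T\!\!\int\omega_je\,dx\,dt .
\end{equation}

Let
\[
\mathcal M=\sup_{a\in\R}\int_0^T\!\!\int\vr_0(x-a)e\,dx\,dt ,
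\]
which is finite since the energy is. We have $\omega_j\lesssim\omega_j*\vr_0$ and $\int\omega_j\lesssim1$. So each integral on the right of \eqref{final} is $O(\mathcal M)$. Applying \eqref{final} to all translates of the solution, we get
\[
\mathcal M\le C_K\big(\cN(0)+\cN(T)\big)+C_K\delta\,\mathcal M .
\]
We fix $\delta$ small enough to absorb the last term. Finally, for $R\ge R_0$,
\[
LE_R\lesssim\max\{R,Kr\}\,\mathcal M\le K\delta^{-4}R\,\mathcal M .
\]
This proves Theorems~\ref{T1}, \ref{T2} and \ref{T3}, given Proposition~\ref{p:crest}.\qed

\section{The potential energy of the crests}\label{s6}

It remains to prove Proposition~\ref{p:crest}. Recall that $|\eta_0|\lesssim\delta^2$.

\subsection{Crests of arbitrary shape}
Here we only use $P\ge0$. For $\ell\le y\le1$ we have
\[
y-\ell\le(1-\ell)y\le(1-\ell)(1+C\delta^2)(y-\eta_0).
\]
In view of \eqref{V}, this settles the case of Theorem~\ref{T3}. For a graph, the same inequality at $y=\eta$ gives
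\[
\iint_{\Omega_+}\vr_0(y-\ell)=\frac12\int\vr_0(\eta-\ell)_+^2\,dx\le(1-\ell)^2(1+C\delta^2)^2\,V .
\]
This settles the case of Theorem~\ref{T1}.

\subsection{Lipschitz crests}
Now assume that $|\eta_x|\le L$. In this subsection $c_L$ and $C_L$ denote positive constants which depend only on $L$ and $h_0$, and not on $\ell$. Let
\[
f=|\eta-\eta_0|\,1_{\{\eta<0\}},\qquad f^*(x)=\sup_{0<\rho\le r}\frac1{2\rho}\int_{|x'-x|<\rho}f(x')\,dx',\qquad\varepsilon=\frac d{64}.
\]
We take $\delta$ so small that $\delta^2\le\varepsilon\ell$ and $|\eta_0|\le\varepsilon\ell$. The next lemma shows that a crest carries a definite amount of pressure, unless there are deep troughs nearby.

\begin{lemma}\label{l:barrier}
Suppose that $b=\eta(x_0)>4\ell$ and $f^*(x_0)<\varepsilon b$. Then $\int_\ell^bP(x_0,y)\,dy\ge c_Lb^2$.
\end{lemma}

\begin{proof}
The average of $|\eta_-|$ over any interval centered at $x_0$ is at most $2\varepsilon b$. For radii at most $r$ this follows from $|\eta_-|\le f+|\eta_0|$. For larger radii it follows from $\|\eta_-\|_{L^2}^2\le2\cH\le2\delta^4r$.

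The function $\eta_-$ is $1$-Lipschitz and vanishes at $x_0$. So $a=|\eta_-(x)|$ satisfies $a\le|x-x_0|$, and
\begin{equation}\label{parab}
a^2\le\int_{|x'-x|<a}|\eta_-|\,dx'\le\int_{|x'-x_0|<2|x-x_0|}|\eta_-|\,dx'\le8\varepsilon b\,|x-x_0| .
\end{equation}

In the region $\{-h<y<\eta_-(x)\}\subset\Omega$ consider the harmonic function
\[
B=-y-4\sqrt{\varepsilon b}\,\Re\sqrt{i(z-x_0)} .
\]
For $y\le0$ we have $\Re\sqrt{i(z-x_0)}\ge\sqrt{|x-x_0|/2}$. So \eqref{parab} gives $B\le0\le P$ on the upper boundary. On the bottom $B_y>-1=P_y$, and $B\to-\infty$ as $|x|\to\infty$. Hence $P\ge B$ by the maximum principle.

At the point $(x_0,-db)$ we have $B=db/2$. It follows that $P\ge db/4$ on a disc of radius $c_Lb$ around this point.

The vertical segment from $(x_0,-db)$ to $(x_0,\frac34b)$ has length at most $2b$, and it stays at distance at least $c_Lb$ from $\partial\Omega$. The pressure is nonnegative and superharmonic. Applying the mean value inequality along a chain of at most $C_L$ overlapping discs, we obtain $P\ge c_Lb$ on the whole segment. Since $b/2>\ell$, it suffices to integrate over $\frac12b<y<\frac34b$.
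\end{proof}

We now estimate $V$ in terms of
\[
X=V-\iint_{\Omega_+}\vr_0(y-\ell-P)=\frac12\int\vr_0\big[(\eta-\eta_0)^2-(\eta-\ell)_+^2\big]dx+\iint_{\Omega_+}\vr_0P .
\]
Since $|\eta_0|\le\ell/20$, the bracket is nonnegative everywhere. It is at least $\frac13(\eta-\eta_0)^2$ where $\eta\le4\ell$. Hence
\[
\int\vr_0f^2\,dx\le\int_{\{\eta\le4\ell\}}\vr_0(\eta-\eta_0)^2\,dx\le6X .
\]
The weight $\vr_0$ is comparable to a constant on intervals of length $4r$. So the maximal theorem gives $\int\vr_0(f^*)^2dx\le C_LX$. Where $\eta>4\ell$, Lemma~\ref{l:barrier} shows that
\[
(\eta-\eta_0)^2\le4\eta^2\le4\varepsilon^{-2}(f^*)^2+C_L\int_\ell^\eta P\,dy .
\]
Integrating against $\vr_0$, we conclude that $V\le C_LX$, where we may assume $C_L\ge1$. This is the required bound, with $\lambda_*=1-1/C_L$. The proof of Proposition~\ref{p:crest} is complete.\qed

\end{document}
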